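\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\id}{\mathrm{id}}
\title{Strong approximation and exact convergence rates for nearly unstable heavy tailed Hawkes processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine how fast nearly unstable Hawkes processes with tail index $\alpha\in(0,1)$ approach their rough scaling limit. We first show that the limiting equation of Jaisson and Rosenbaum has exactly one solution for every continuous driving path of sublinear growth, and that the inverse of this solution is a Lipschitz function of the path. Under their original assumptions, we then couple the Hawkes processes with their limit, with an explicit error. For $\alpha\neq1/2$ and under a second order condition on the tail, no coupling achieves a smaller order. For instance, for the kernel $\alpha(1+x)^{-1-\alpha}$ and the time scale $T$, the Wasserstein distance to the limit is of exact order $T^{-\min(\alpha,1-\alpha)}$. This holds for the $L^1$ norm on paths if $\alpha\ne1/2$, and also for the uniform norm if $\alpha>1/2$.
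\end{abstract}

\section{Introduction}

In a Hawkes process $(N_t)_{t\geq0}$, each event raises the rate of the following ones. Given $\mu>0$ and a non-negative kernel $\phi$, the intensity is
$$\lambda_t=\mu+\int_{(0,t)}\phi(t-s)dN_s,$$
see \cite{hawkes}. For a fixed kernel with $\|\phi\|_1<1$, the long term fluctuations are Gaussian \cite{bdhm}. Kernels estimated on financial order flows, however, have a norm close to one and a slowly decaying tail.

This led Jaisson and Rosenbaum to let the norm tend to one with the time scale $T$. For light tails, they obtain an integrated Cox-Ingersoll-Ross (CIR) process in the limit \cite{jr15}. For tails of order $x^{-1-\alpha}$ with $\alpha\in(0,1)$, they prove in \cite{jr16} that the rescaled processes $X^T$ are tight. Their main theorem states that every limit point solves
\begin{equation}\label{eint}
X_t=\int_0^tf^{\alpha,\lambda}(t-s)\big(s+\sigma B_{X_s}\big)ds,
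\end{equation}
with $B$ a Brownian motion, $\sigma>0$ and $f^{\alpha,\lambda}$ a Mittag-Leffler density. If $\alpha>1/2$, then $X$ is the integral of a rough CIR process with Hurst parameter $\alpha-1/2$.

The limit is now known to be unique in law, so that the whole sequence converges, see \cite{aj,alp,er,jur}. General kernels are treated in \cite{xu,zit}, the convergence of intensities in \cite{hxz}, and non-linear versions of \eqref{eint} in \cite{aas}. On the other hand, Huber \cite{huber} and Neuman \cite{neuman} have recently shown that pathwise uniqueness fails for the It\^o form of the rough CIR equation. One therefore cannot control an approximation by feeding nearby noises into that equation.

Less is known about the speed of convergence. For light tails, Horst and Xu \cite{hx} give a logarithmic Wasserstein bound for linear functionals of critical processes, and Coutin, Massat and R\'eveillac \cite{cmr} give upper bounds for the intensity in the uniform norm. For heavy tails, the closest work is by Wang, Cui and Zhu \cite{wcz}. For a discrete time model with a specific kernel and $\alpha>1/2$, they bound by $T^{-\alpha}+T^{\alpha-1}$ the error on the Fourier-Laplace transform of the terminal log-price, on bounded sets of frequencies and under conditions on the limiting Riccati equation. In the heavy tailed case, we know of no rate at the level of paths and of no lower bound.

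We obtain both in this paper. Our starting point is that, unlike the It\^o equation, Equation \eqref{eint} is well posed path by path. Under the sole assumptions of \cite{jr16}, we then build all the Hawkes processes from $B$ and bound their distance to $X$ explicitly. Finally, we prove lower bounds valid for every coupling. For $\alpha\neq1/2$, they match the upper bounds for a large class of kernels.

Section \ref{assumpt} presents the setting and the idea behind the proofs. The theorems are stated and discussed in Section \ref{main} and proved in Section \ref{proofs}. An appendix collects the classical tools we use.

\section{Assumptions and intuitions for the results}\label{assumpt}

For each $T$ in a sequence going to infinity, $N^T$ is a Hawkes process started empty at time $0$, with intensity
$$\lambda^T_t=\mu_T+a_T\int_{(0,t)}\phi(t-s)dN^T_s,\qquad \mu_T>0,\quad 0<a_T<1.$$
The next two assumptions are those of \cite{jr16}. They are in force throughout.

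\begin{assumption}\label{h1}
The function $\phi$ is a probability density on $\mathbb R^+$. Its distribution function $F$ satisfies $\alpha x^\alpha(1-F(x))\to K$ as $x\to\infty$, for some $\alpha\in(0,1)$ and $K>0$.
\end{assumption}

\begin{assumption}\label{h2}
Let $\delta=K\Gamma(1-\alpha)/\alpha$. For some $\lambda,\mu^*>0$,
$$v_T:=\delta^{-1}T^\alpha(1-a_T)\to\lambda,\qquad u_T:=\delta T^{1-\alpha}\mu_T/\mu^*\to1.$$
\end{assumption}

We set
$$n=n_T=\frac{\mu^*T^\alpha}{\delta(1-a_T)},\qquad \sigma_T=\frac1{(1-a_T)\sqrt n}=\frac1{\sqrt{\mu^*v_T}},\qquad\sigma=\frac1{\sqrt{\mu^*\lambda}}.$$
The number $n$ is of order $T^{2\alpha}$ and need not be an integer. The rescaled processes are
$$X^T_t=\frac{N^T_{tT}}n,\qquad\Lambda^T_t=\frac1n\int_0^{tT}\lambda^T_sds,\qquad Z^T_t=\sqrt n\,(X^T_t-\Lambda^T_t).$$
Our error bounds are expressed through
\begin{equation}\label{eps}
\varepsilon_T=T^{-\alpha}+T^{\alpha-1}\int_0^{2T}|r(x)|dx+|u_T-1|+|v_T-\lambda|,\qquad r(x)=1-F(x)-\frac K\alpha x^{-\alpha}.
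\end{equation}
Since $r(x)=o(x^{-\alpha})$ at infinity, $\varepsilon_T$ tends to zero. Since $r(x)\to-\infty$ as $x\to0$, we also have $T^{\alpha-1}=O(\varepsilon_T)$.

We write $(\chi*dx)(t)=\int_{[0,t]}\chi(t-s)dx_s$ and $\id(t)=t$, and we extend all paths by zero to negative times. We have $\Lambda^T=(1-a_T)u_T\id+a_TF(T\cdot)*dX^T$. Subtracting this from $X^T$ and dividing by $1-a_T$ gives
\begin{equation}\label{eqT}
(\kappa_T*dX^T)(t)=u_Tt+\sigma_TZ^T_t,\qquad\kappa_T(s)=\frac{1-a_TF(Ts)}{1-a_T}.
\end{equation}
The kernel $\kappa_T$ is non-increasing and at least one, and $\kappa_T(0)/n=\sigma_T/\sqrt n$. With
$$k(s)=\frac{s^{-\alpha}}{\lambda\Gamma(1-\alpha)},\qquad\kappa=1+k,$$
the definition of $r$ yields
\begin{equation}\label{kappa}
\kappa_T=1+\frac{a_T\lambda}{v_T}k+\frac{a_T}{\delta v_T}T^\alpha r(T\cdot),\qquad\text{hence}\qquad\|\kappa_T-\kappa\|_{L^1[0,2]}=O(\varepsilon_T).
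\end{equation}

We realize $N^T$ as follows. Let $(E_i)$ be independent standard exponential variables, and set $\tau_i=E_1+\dots+E_i$ and $S_i=(i-\tau_i)/\sqrt n$. Define $0=J_0<J_1<\cdots$ recursively by
$$\mu_TJ_i+a_T\sum_{1\le l<i}F(J_i-J_l)=\tau_i.$$
Given the previous points, $J_i$ has hazard rate $\lambda^T$. So $(J_i)_{i\geq1}$ is our Hawkes process, see \cite{jacod}. At the rescaled event times $t_i=J_i/T$, Equation \eqref{eqT} reads
\begin{equation}\label{events}
\frac1n\sum_{l=1}^i\kappa_T(t_i-t_l)=u_Tt_i+\sigma_TS_i.
\end{equation}
We will see that the inverse $A$ of the solution of \eqref{eint} satisfies the continuous analogue
$$\int_0^y\kappa(A_y-A_z)dz=A_y+\sigma B_y.$$
In both equations the noise is additive. Moreover, the left-hand sides depend only on the gaps between times, and decrease when these gaps increase. Consider two solutions at the event where the first lags most behind the second. All the gaps of the first are then the larger ones, so the lag is at most the difference of the noises. This maximum principle replaces Gronwall's lemma, which is not available because $B$ is not Lipschitz.

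\section{Main results}\label{main}

\subsection{The limiting equation}

Let $f=f^{\alpha,\lambda}$ be the probability density $\lambda x^{\alpha-1}E_{\alpha,\alpha}(-\lambda x^\alpha)$, whose Laplace transform is $\lambda/(\lambda+z^\alpha)$, see \cite{hms}. Let $\mathcal B$ be the set of continuous functions $b:\mathbb R^+\to\mathbb R$ such that $b(0)=0$ and $b(y)/y\to0$ at infinity. It contains almost every Brownian path.

\begin{theorem}\label{th_path}
For every $b\in\mathcal B$, the equation
\begin{equation}\label{edet}
x_t=\int_0^tf(t-s)\big(s+\sigma b(x_s)\big)ds
\end{equation}
has exactly one non-negative continuous solution, on $\mathbb R^+$ as well as on any interval $[0,t^*]$. This solution is an increasing bijection of $\mathbb R^+$. Its inverse $A(b)$ satisfies
\begin{equation}\label{lip}
|A_y(b)-A_y(\bar b)|\leq\sigma\sup_{z\leq y}|b(z)-\bar b(z)|,\qquad y\geq0,\quad b,\bar b\in\mathcal B.
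\end{equation}
\end{theorem}

From now on, given a Brownian motion $B$, we denote by $X$ the solution of \eqref{eint} and we set $Z_t=B_{X_t}$.

\subsection{Strong approximation of the Hawkes processes}

Below, $T$ is large enough and $c$ is a positive constant independent of $T$. Let $\varepsilon_T^*=\varepsilon_T$ if $\alpha\neq1/2$, and $\varepsilon^*_T=\varepsilon_T+\sqrt{(\log T)/T}$ if $\alpha=1/2$.

\begin{theorem}\label{th_all}
Let $\alpha\in(0,1)$. All the processes $N^T$ can be constructed from a single Brownian motion $B$ in such a way that
$$\sup_{t\leq1}\E|X^T_t-X_t|+\sup_{t\leq1}\E|Z^T_t-Z_t|^2\leq c\,\varepsilon_T^*.$$
Moreover, for any $0<\beta<1\wedge2\alpha$, we have $\E\sup_{t\leq1}|X^T_t-X_t|\leq c\,(\varepsilon^*_T)^{\beta/(1+\beta)}$.
\end{theorem}

In the rough CIR regime, a second coupling gives the uniform norm and all moments with no loss in the rate.

\begin{theorem}\label{th_unif}
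Let $\alpha>1/2$. For each $T$, there is a coupling of $N^T$ and $B$ such that, for any $p\geq1$ and $0<\gamma<1/2$,
$$\Big\|\sup_{t\leq1}|X^T_t-X_t|\Big\|_{L^p}\leq c\,\varepsilon_T,\qquad\Big\|\sup_{t\leq1}|Z^T_t-Z_t|\Big\|_{L^p}\leq c\,\varepsilon_T^\gamma.$$
\end{theorem}

\subsection{Optimality of the rate}

Consider the Wasserstein distances
$$\W_T=\inf\E\int_0^1|X^T_t-X_t|dt,\qquad\W^\infty_{p,T}=\inf\Big\|\sup_{t\leq1}|X^T_t-X_t|\Big\|_{L^p},$$
where the infima run over all couplings. Clearly $\W_T\leq\W^\infty_{p,T}$. The next assumption says that the term involving $r$ in \eqref{eps} is either dominated by $T^{-\alpha}$ or free of cancellations.

\begin{assumption}\label{h3}
Let $R(x)=\int_0^xr(s)ds$. As $x\to\infty$, one of the following holds.

(i) $\int_0^x|r(s)|ds=O(x^{1-2\alpha})$.

(ii) $\int_0^x|r(s)|ds=O(|R(x)|)$ and, for some $\rho\in[0,1-\alpha)$, $R(sx)/R(x)\to s^\rho$ for all $s>0$.
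\end{assumption}

Condition (ii) holds if $r$ is integrable with non-zero integral. It also holds if $x^\beta r(x)$ has a finite non-zero limit for some $\beta\in(\alpha,1]$.

\begin{theorem}\label{th_low}
Let $\alpha\in(0,1)$. Then $\W_T\geq c\,T^{-\alpha}$. If Assumption \ref{h3} holds, then $\W_T\geq c\,\varepsilon_T$.
\end{theorem}

Combining the last three theorems gives the exact order of convergence.

\begin{corollary}\label{cor}
Under Assumption \ref{h3}, $\W_T\asymp\varepsilon_T$ if $\alpha\neq1/2$, and $\W^\infty_{p,T}\asymp\varepsilon_T$ for every $p\geq1$ if $\alpha>1/2$.
\end{corollary}

\subsection{Discussion}

$\bullet$ Theorem 3.1 of \cite{jr16} describes limit points in law. Theorem \ref{th_path} identifies the limit as a function of $B$. By Theorem \ref{th_all} and the $C$-tightness of $Z^T$ proved in \cite{jr16}, the pair $(Z^T,X^T)$ can be made to converge to it uniformly in probability.

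$\bullet$ Take $\phi(x)=\alpha(1+x)^{-1-\alpha}$, $u_T=1$ and $v_T=\lambda$. Then $r(x)=(1+x)^{-\alpha}-x^{-\alpha}$ is negative and integrable, so Corollary \ref{cor} applies with $\varepsilon_T\asymp T^{-\min(\alpha,1-\alpha)}$. For a Hurst parameter $H=\alpha-1/2>0$, the rate is $T^{H-1/2}$: rougher limits are reached faster. The two exponents are those which appear for transforms in \cite{wcz}.

$\bullet$ The term $T^{-\alpha}$ comes from the skewness of the Poisson noise. By Theorem \ref{th_low}, no choice of $\phi$, $a_T$ and $\mu_T$ removes it.

$\bullet$ Theorem \ref{th_path} does not conflict with \cite{huber,neuman}. For $\alpha>1/2$, write $Z=\int\sqrt{Y}dB^1$ with $Y=X'$. These papers concern the question of whether $B^1$ determines $Y$, and answer it negatively. We show that $B$ does determine $Y$.

$\bullet$ For the ordinary differential equation corresponding to $\alpha=1$, the fact that a strictly increasing input restores uniqueness is known from \cite{cpu}, see also \cite{mcc}. Combining a random time change with the Koml\'os-Major-Tusn\'ady coupling is an idea of Kurtz \cite{kurtz}, for Markov chains with Lipschitz rates.

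$\bullet$ Three cases are not settled here. For $\alpha=1/2$, our bounds on $\W_T$ may differ by a factor $\sqrt{\log T}$. For $\alpha\leq1/2$, we do not claim that the rate in the uniform norm is optimal. Without Assumption \ref{h3}, the true rate may be faster than $\varepsilon_T$. We also claim no optimality for the bounds on $Z^T$.

\section{Proofs}\label{proofs}

The value of $c$ may change between occurrences. Let $j(s)=\lambda s^{\alpha-1}/\Gamma(\alpha)$. Laplace transforms give
$$f+j*f=j,\qquad k*j=1,\qquad\kappa*f=1.$$
By the first identity, every continuous solution of \eqref{edet} satisfies
\begin{equation}\label{frac}
x=j*g,\qquad g(t)=t-x_t+\sigma b(x_t),\qquad x_0=g(0)=0.
\end{equation}

\subsection{Proof of Theorem \ref{th_path}}

We need the extremum principle for fractional derivatives, see for example \cite{luchko}. Our functions are not differentiable, so we include a proof.

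\begin{lemma}\label{max}
Let $t>0$ and let $g$ be continuous on $[0,t]$. If $w=j*g$ attains its maximum over $[0,t]$ at $t$, then $g(t)\geq0$.
\end{lemma}

\begin{proof}
Set $\bar w=w-w(t)\leq0$. Since $j$ is decreasing, $|\bar w(t-s)|\leq c\|g\|_\infty s^\alpha$. If $g$ is a polynomial, then $\bar w(t-s)=O(s)$ as $s\to0$. Approximating $g$ uniformly by polynomials, we get $\bar w(t-s)=o(s^\alpha)$ in general. As $k*w$ is a primitive of $g$,
$$\int_{t-h}^tg=w(t)\int_{t-h}^tk+\int_0^{t-h}\big(k(t-s)-k(t-h-s)\big)\bar w(s)ds+\int_0^hk(s)\bar w(t-s)ds.$$
The first term is non-negative because $w(t)\geq w(0)=0$. So is the second, because $k$ is decreasing. The third is $o(h)$. Divide by $h$ and let $h\to0$.
\end{proof}

\emph{Existence and positivity.} Extend $b$ by zero to $\mathbb R^-$ and choose $C$ such that $\sigma|b(y)|\leq C+|y|/2$. The map $x\mapsto f*(\id+\sigma b(x))$ is continuous on $C[0,t^*]$. It sends the closed ball of radius $2(t^*+C)$ to a subset of itself, which is equicontinuous since $f\in L^1$. By Schauder's theorem, it has a fixed point.

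Let $x$ be any fixed point and suppose that $x_t\leq0$ for some $t>0$. The minimum of $x$ over $[0,t]$ is then attained at some $s>0$, with $x_s\leq0$. Lemma \ref{max} applied to $-x$ gives $g(s)\leq0$, whereas $g(s)=s-x_s>0$. Hence $x>0$ on $(0,t^*]$.

\emph{Comparison.} Let $x$ and $\bar x$ be solutions for $b$ and $\bar b$, with $g$ and $\bar g$ as in \eqref{frac}. Fix $t\leq t^*$ and $h>\sigma\sup_{s\leq t}|b(x_s)-\bar b(x_s)|$. We claim that
\begin{equation}\label{comp}
\bar x_{s-h}<x_s,\qquad0<s\leq t.
\end{equation}
The function $w(s)=\bar x_{s-h}-x_s$ equals $j*(\bar g(\cdot-h)-g)$, and $\bar g(\cdot-h)$ is continuous because $\bar g(0)=0$. By positivity, $w(s)<0$ for $0<s\leq h\wedge t$. If \eqref{comp} fails, then $w$ has a first positive zero $s\in(h,t]$. Since $\bar x_{s-h}=x_s$, Lemma \ref{max} gives
$$0\leq\bar g(s-h)-g(s)=-h+\sigma\big(\bar b(x_s)-b(x_s)\big)<0,$$
which is absurd.

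\emph{Conclusion.} If $\bar b=b$, then \eqref{comp} holds for all $h>0$. Letting $h\to0$ and exchanging $x$ and $\bar x$ proves uniqueness. The solutions on bounded intervals thus define one solution on $\mathbb R^+$. Taking $\bar x=x$ shows that it is strictly increasing. It is unbounded, since otherwise the right-hand side of \eqref{edet} would tend to infinity. Finally, \eqref{comp} at $s=t=A_y(b)$ gives $A_y(\bar b)>A_y(b)-h$ whenever $h>\sigma\sup_{[0,y]}|b-\bar b|$. By symmetry, \eqref{lip} follows.\qed

\subsection{Preliminary estimates}

We denote by $[x]_\beta$ the $\beta$-H\"older seminorm on $[0,2]$. The proof of (ii) below follows the bootstrap of \cite{jr16}, keeping track of moments.

\begin{lemma}\label{limit}
(i) Each $X_t$ is a stopping time for $B$, with finite moments of all orders. The function $m(t)=\E X_t$ equals $f*\id$. In particular, $0\leq m'\leq1$.

(ii) $[X]_\beta$ has finite moments of all orders if $0<\beta<1\wedge2\alpha$, and also if $\beta=1$ and $\alpha>1/2$.

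(iii) Almost surely, for all $t\in[0,2]$,
\begin{equation}\label{eqlim}
(\kappa*dX)(t)=t+\sigma Z_t.
\end{equation}
\end{lemma}

\begin{proof}
(i) By \eqref{lip}, $A_y=A_y(B)$ is a continuous function of $(B_z)_{z\leq y}$. As $\{X_t\leq y\}=\{A_y\geq t\}$, $X_t$ is a stopping time. If $X_t\geq y>t$, then \eqref{eint} at time $A_y\le t$ gives $y\leq t+\sigma\max_{[0,y]}B$. Hence
$$\Prob(X_t\geq y)\leq\exp\big(-(y-t)^2/(2\sigma^2y)\big).$$
Wald's identities now give $\E Z_t=0$ and $\E Z_t^2=m(t)$. It remains to take expectations in \eqref{eint}.

(ii) Let $\mathcal I$ be the interval of those $\beta\in(0,1]$ for which $[X]_\beta$ has all moments. Write $X=j*g$ as in \eqref{frac}. For $\gamma<1/2$, let $Q$ be the $\gamma$-H\"older seminorm of $y\mapsto\sigma B_y-y$ on $[0,\lceil X_2\rceil]$. It has all moments, by Brownian scaling and Proposition \ref{loc}. Since $[X]_\alpha\leq c\sup_{[0,2]}|g|\leq c(2+QX_2^\gamma)$, we have $\alpha\in\mathcal I$.

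If $\beta\in\mathcal I$, then $[g]_{\gamma\beta}\leq2+Q[X]_\beta^\gamma$ has all moments. By Proposition \ref{hl}, and since $\gamma<1/2$ is arbitrary, $\mathcal I$ contains every $\beta'\in(0,1]$ with $\beta'<\alpha+\beta/2$. This forces $\sup\mathcal I\geq1\wedge2\alpha$, and then $1\in\mathcal I$ if $\alpha>1/2$.

(iii) We have $1*(k*dX)=k*X=1*g$, so $k*dX=g$ almost everywhere. Moreover,
$$(k*dX)(t)=\int_0^\infty(X_t-X_{t-s})|k'(s)|ds$$
is continuous in $t$, because $X$ is H\"older of some order larger than $\alpha$. So equality holds everywhere.
\end{proof}

Let $I_t=nX^T_t+1$ be the index of the first event after the rescaled time $t$.

\begin{lemma}\label{prelimit}
(i) The function $m_T(t)=\E X^T_t$ is $u_T$-Lipschitz, and each moment of $X^T_1$ is bounded in $T$.

(ii) We have $Z^T_t=S_{I_t}+(O_t-1)/\sqrt n$, where $0<O_t\leq E_{I_t}$ and $O_t$ is standard exponential.
\end{lemma}

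\begin{proof}
(i) If $X^T_1\geq y=i/n>u_T$, then $t_i\leq1$, so \eqref{events} and $\kappa_T\geq1$ give $y\leq u_T+\sigma_TS_i$. For $z\geq0$, $\E e^{z(1-E_1)}=e^z/(1+z)\leq e^{z^2/2}$. Chernoff's bound yields
$$\Prob(X^T_1\geq y)\leq\exp\big(-(y-u_T)^2/(2\sigma_T^2y)\big),$$
which bounds the moments. The renewal equation for $\E\lambda^T_t$ gives $\E\lambda^T_t\leq\mu_T/(1-a_T)=nu_T/T$, which is the Lipschitz bound.

(ii) The identity holds with $O_t=\tau_{I_t}-n\Lambda^T_t$, and $\tau_{I_t-1}\leq n\Lambda^T_t<\tau_{I_t}$. The event $\{I_t=i\}$ has the form $\{t_{i-1}\leq t,\ E_i>U_i\}$, where $U_i\geq0$ is a function of $E_1,\dots,E_{i-1}$. On this event, $O_t=E_i-U_i$. We conclude by the lack of memory of $E_i$.
\end{proof}

\subsection{Proof of Theorem \ref{th_all}}

Let $(\mathcal G_y)$ be the filtration of $B$. We apply Proposition \ref{sko} repeatedly, using Brownian scaling and the strong Markov property. This gives stopping times $0=\theta_0\leq\theta_1\leq\cdots$ and standard exponential variables $E_i$ such that $S_i=B_{\theta_i}$. Set $\zeta_i=n(\theta_i-\theta_{i-1})-1$. The pair $(E_i,\zeta_i)$ is $\mathcal G_{\theta_i}$-measurable and independent of $\mathcal G_{\theta_{i-1}}$, with $\E\zeta_i=0$ and $\E\zeta_i^2\leq c$. We build $N^T$ from these $E_i$ and define
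$$\widetilde X_t=\theta_{I_t}=\frac1n\sum_{i\geq1}(1+\zeta_i)\mathbf 1_{t_{i-1}\leq t}.$$
Since $\{I_t=i\}\in\mathcal G_{\theta_i}$, $\widetilde X_t$ is a stopping time. Its mean is $m_T(t)+1/n$. By Lemma \ref{prelimit},
\begin{equation}\label{zb}
\E|Z^T_t-B_{\widetilde X_t}|^2=1/n.
\end{equation}

\begin{lemma}\label{clock}
For $t\leq1$, $\E|\widetilde X_t-X^T_t|+\E|(\kappa_T*d\widetilde X)(t)-(\kappa_T*dX^T)(t)|\leq c\,\varepsilon_T^*$.
\end{lemma}

\begin{proof}
For a bounded function $\chi$,
$$(\chi*d\widetilde X)(t)-(\chi*dX^T)(t)=\frac{\chi(t)}n+\frac1n\sum_{i\geq1}\chi(t-t_{i-1})\mathbf 1_{t_{i-1}\leq t}\,\zeta_i.$$
The summands are orthogonal, because $t_{i-1}$ is $\mathcal G_{\theta_{i-1}}$-measurable. The second moment of this expression is therefore at most
$$\frac{c\chi(t)^2}{n^2}+\frac cn(\chi^2*dm_T)(t)\leq\frac{c\|\chi\|_\infty^2}{n^2}+\frac cn\int_0^1\chi^2.$$
Both $\chi=1$ and $\chi=\kappa_T$ satisfy $\chi(s)\leq c\min(T^\alpha,s^{-\alpha})$ on $[0,1]$. So the bound is $O(T^{-2\alpha})$ if $\alpha<1/2$, $O(T^{-1}\log T)$ if $\alpha=1/2$, and $O(T^{-1})$ if $\alpha>1/2$. In the last case, $T^{-1/2}\leq T^{\alpha-1}\leq c\,\varepsilon_T$.
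\end{proof}

We now compare the stopping times $\widetilde X_t$ and $X_t$. Let $D=\widetilde X-X$ and $\phi_T=T\phi(T\cdot)$. For a non-decreasing path $x$, Fubini's theorem gives $(1-a_T)\kappa_T*dx=x-a_T\phi_T*x$. Subtracting \eqref{eqlim} from \eqref{eqT}, we obtain
\begin{equation}\label{diff}
D_t=a_T(\phi_T*D)(t)+(1-a_T)\big(\sigma_T(B_{\widetilde X_t}-B_{X_t})+e_t\big),
\end{equation}
where
$$e=\kappa_T*(d\widetilde X-dX^T)+\sigma_T(Z^T-B_{\widetilde X})+(u_T-1)\id+(\sigma_T-\sigma)Z-(\kappa_T-\kappa)*dX.$$
Since $m'\leq1$, the absolute value of the last term has expectation at most $\|\kappa_T-\kappa\|_{L^1[0,1]}$. With \eqref{kappa}, \eqref{zb} and Lemma \ref{clock}, this gives $\sup_{t\leq1}\E|e_t|\leq c\,\varepsilon^*_T$.

As in the proof of Kato's inequality, we multiply \eqref{diff} by the sign of $D_t$. The key point is that
$$\operatorname{sign}(D_t)\,(B_{\widetilde X_t}-B_{X_t})=B_{\widetilde X_t\vee X_t}-B_{\widetilde X_t\wedge X_t}$$
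has mean zero, as both indices are integrable stopping times. Therefore, for $t\leq1$,
$$\E|D_t|\leq a_T\sup_{s\leq1}\E|D_s|+(1-a_T)c\,\varepsilon^*_T.$$
The supremum is finite, so it is at most $c\,\varepsilon^*_T$. The bound on $X^T_t-X_t$ follows from Lemma \ref{clock}. The bound on $Z^T_t-Z_t$ follows from \eqref{zb} and $\E|B_{\widetilde X_t}-B_{X_t}|^2=\E|D_t|$.

Finally, $X^T$ and $X$ are non-decreasing. So for any integer $M\geq1$,
$$\sup_{t\leq1}|X^T_t-X_t|\leq\sum_{l=1}^M|X^T_{l/M}-X_{l/M}|+[X]_\beta M^{-\beta}.$$
We take expectations, use Lemma \ref{limit} and choose $M=\lceil(\varepsilon^*_T)^{-1/(1+\beta)}\rceil$.\qed

\subsection{Proof of Theorem \ref{th_unif}}

We first make precise the maximum principle described in Section \ref{assumpt}.

\begin{lemma}\label{discrete}
Suppose that $s_1\leq\dots\leq s_L$ and $e_1,\dots,e_L$ satisfy
\begin{equation}\label{approx}
\frac1n\sum_{l=1}^i\kappa_T(s_i-s_l)=u_Ts_i+\sigma_TS_i+e_i,\qquad 1\le i\leq L.
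\end{equation}
Then $\max_{i\leq L}|t_i-s_i|\leq\max_{i\leq L}|e_i|/u_T$.
\end{lemma}

\begin{proof}
Let $i$ maximize $t_i-s_i$. For $l\leq i$, we have $t_i-t_l\geq s_i-s_l$, hence $\kappa_T(t_i-t_l)\leq\kappa_T(s_i-s_l)$. Comparing \eqref{events} and \eqref{approx} gives $u_T(t_i-s_i)\leq e_i$. At a minimizing index, these inequalities are reversed.
\end{proof}

\emph{The coupling.} Apply Proposition \ref{kmt} to the variables $1-E_i$ and set $B_y=W_{ny}/\sqrt n$. For an integer $\ell\geq1$, let
$$\Xi_\ell=\max_{1\leq i\leq n\ell}\Big(\sup_{i-1\leq ny\leq i}|S_i-B_y|+\frac{1+E_i}{\sqrt n}\Big).$$
The $E_i$ and the oscillations of $W$ on unit intervals have exponential tails. A union bound and Proposition \ref{kmt} thus give $\|\Xi_\ell\|_{L^p}\leq c\,\ell n^{-1/2}\log n$ for every $p$. Let $\xi=\lceil X_2+X^T_1\rceil+1$, whose moments are bounded in $T$. By Proposition \ref{loc}, and because $\alpha>1/2$,
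\begin{equation}\label{xi}
\|\Xi_\xi\|_{L^p}\leq c\,T^{-\alpha}\log T\leq c\,T^{\alpha-1}\leq c\,\varepsilon_T.
\end{equation}

\emph{Comparison of the event times.} Let $L=\lfloor nX_2\rfloor+1\leq n\xi$ and $s_i=A_{i/n}\wedge2$ for $1\le i\leq L$. Then $i-1\leq nX_{s_i}\leq i$. The left-hand side of \eqref{approx} is a Riemann sum of mesh $1/n$ for the function $y\mapsto\kappa_T(s_i-(A_y\wedge2))$ on $[0,i/n]$. This function is monotone with values in $[0,\kappa_T(0)]$, and its integral over $[0,X_{s_i}]$ is $(\kappa_T*dX)(s_i)$. The sum therefore differs from $(\kappa_T*dX)(s_i)$ by at most $2\kappa_T(0)/n=2\sigma_T/\sqrt n$. Using \eqref{eqlim}, we see that \eqref{approx} holds with
$$|e_i|\leq\frac{2\sigma_T}{\sqrt n}+[X]_1\|\kappa_T-\kappa\|_{L^1[0,2]}+2|u_T-1|+|\sigma_T-\sigma|\sup_{t\leq2}|Z_t|+\sigma_T\Xi_\xi.$$
Let $\eta=\max_{i\leq L}|t_i-s_i|$. Lemmas \ref{limit} and \ref{discrete}, with \eqref{kappa} and \eqref{xi}, give $\|\eta\|_{L^p}\leq c\,\varepsilon_T$ for every $p$.

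\emph{Comparison of the paths.} Suppose that $\eta<1$ and let $t\leq1$. If $1\le i\leq nX_{t-\eta}$, then $s_i\leq t-\eta$, so $t_i\leq t$. The index $i=\lfloor nX_{t+\eta}\rfloor+1$ is at most $L$ and satisfies $s_i>t+\eta$, so $t_i>t$. Hence
$$X_{t-\eta}-1/n\leq X^T_t\leq X_{t+\eta}.$$
If $\eta\geq1$, we simply have $|X^T_t-X_t|\leq\eta\xi$. In both cases,
$$\sup_{t\leq1}|X^T_t-X_t|\leq1/n+\eta\,([X]_1+\xi).$$
The first bound of the theorem follows from the Cauchy-Schwarz inequality.

By Lemma \ref{prelimit}, $|Z^T_t-B_{X^T_t}|\leq\Xi_\xi$ for $t\leq1$. Thus
$$|Z^T_t-Z_t|\leq\Xi_\xi+Q'|X^T_t-X_t|^\gamma,$$
where $Q'$ is the $\gamma$-H\"older seminorm of $B$ on $[0,\xi]$. Its moments are bounded in $T$ by Proposition \ref{loc}, and the second bound follows.\qed

\subsection{Proof of Theorem \ref{th_low}}

In this subsection, all functions and norms are taken on $[0,1]$. Set $\tilde\kappa=\kappa_T/u_T$ and $\tilde\sigma=\sigma_T/u_T$, so that \eqref{eqT} becomes $\tilde\kappa*dX^T=\id+\tilde\sigma Z^T$. Taking expectations and integrating, we get $(\tilde\kappa*m_T)(t)=t^2/2=(\kappa*m)(t)$. Since $\|m-m_T\|_1\leq\W_T$, it follows that
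\begin{equation}\label{mean}
\|(\tilde\kappa-\kappa)*m\|_1=\|\tilde\kappa*(m-m_T)\|_1\leq c\,\W_T.
\end{equation}

Let $\langle h,x\rangle=(h*dx)(1)$ and $\omega(x)=-\log(1-x)-x$. The next lemma is the affine transform formula (see \cite{aj,er}) read backwards: we prescribe the solution $G$ of the Riccati equation and deduce the test function.

\begin{lemma}\label{laplace}
Let $G$ be $C^1$ and non-decreasing, with $G(0)=0$. For $T$ large enough,
$$\E\exp\Big(-\big\langle\kappa*G'+\tfrac12\sigma^2G^2,X\big\rangle\Big)=e^{-\int_0^1G}=\E\exp\Big(-\big\langle\tilde\kappa*G'+n\,\omega(\tilde\sigma G/\sqrt n),X^T\big\rangle\Big).$$
\end{lemma}

\begin{proof}
Consider the martingale
$$M_t=-\tilde\sigma\int_0^tG(1-s)dZ^T_s=-\tilde\sigma G(1-t)Z^T_t-\tilde\sigma\int_0^tG'(1-s)Z^T_sds.$$
As $\tilde\sigma Z^T=\tilde\kappa*dX^T-\id\geq-1$, it is bounded from above, and $M_1=\int_0^1G-\langle\tilde\kappa*G',X^T\rangle$. It has finite variation, and its jumps $-\tilde\sigma G(1-t_i)/\sqrt n$ exceed $-1$ for large $T$. Its stochastic exponential is
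$$\exp\Big(M_t-n\int_0^t\omega\big(\tilde\sigma G(1-s)/\sqrt n\big)dX^T_s\Big).$$
Since $\omega\geq0$, this local martingale is bounded, so its mean at $t=1$ is one. This is the second equality. The first one is obtained in the same way from \eqref{eqlim}, because $Z$ is a continuous $(\mathcal G_{X_t})$-martingale with bracket $X$.
\end{proof}

\emph{The bound $\W_T\geq cT^{-\alpha}$.} Fix $z>0$ and choose $G=z\,(1*1*m)$. By \eqref{mean},
\begin{equation}\label{mean2}
\|\tilde\kappa*G'-\kappa*G'\|_\infty\leq c\,\W_T.
\end{equation}
Define
$$h=\kappa*G'+\tfrac12\sigma^2G^2,\qquad h_T=\kappa*G'+n\,\omega(\tilde\sigma G/\sqrt n).$$
We have $(\kappa*G')(t)=zt^3/6$. So $h_T$ is non-negative, vanishes at zero and has a derivative bounded uniformly in $T$. As $\langle h_T,x\rangle=\int_0^1h_T'(1-s)x_sds$, the functional $x\mapsto e^{-\langle h_T,x\rangle}$ is $c$-Lipschitz for the $L^1$ norm on non-decreasing paths. Using this, then \eqref{mean2} with $\E X^T_1\leq c$, and then Lemma \ref{laplace}, we get
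\begin{equation}\label{close}
\E e^{-\langle h_T,X\rangle}=\E e^{-\langle h_T,X^T\rangle}+O(\W_T)=\E e^{-\langle h,X\rangle}+O(\W_T).
\end{equation}
Expanding $\omega$, we have uniformly on $[0,1]$
$$h_T-h=p_TG^2+q_TG^3+O(1/n),\qquad p_T=\frac{\tilde\sigma^2-\sigma^2}2,\qquad q_T=\frac{\tilde\sigma^3}{3\sqrt n}.$$
For $l=2,3$, let $V_l(z)=\E[\langle G^l,X\rangle e^{-\langle h,X\rangle}]$. These numbers are positive and do not depend on $T$. For $x,y\geq0$, we have $|e^{-y}-e^{-x}+(y-x)e^{-x}|\leq(y-x)^2/2$. Since $\E X_1^2<\infty$, \eqref{close} implies
$$|p_TV_2(z)+q_TV_3(z)|\leq c\,(\W_T+p_T^2+1/n),$$
where $c$ depends on $z$.

Now $0<V_3(z)/V_2(z)\leq G(1)$, and $G(1)\to0$ as $z\to0$. There are thus two values of $z$ for which the vectors $(V_2(z),V_3(z))$ are linearly independent. Inverting this fixed $2\times2$ system gives
$$|p_T|+q_T\leq c\,(\W_T+p_T^2+1/n).$$
As $p_T\to0$ and $1/n=o(q_T)$, we conclude that $q_T\leq c\,\W_T$ for large $T$. This is the first claim, since $q_T\asymp T^{-\alpha}$.

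\emph{The bound $\W_T\geq c\,\varepsilon_T$.} Let $d_T=1/u_T-1$ and $d'_T=a_T\lambda/(u_Tv_T)-1$. From \eqref{kappa} and an integration by parts,
\begin{equation}\label{three}
(\tilde\kappa-\kappa)*m=d_T\,(1*m)+d_T'\,(k*m)+\frac{a_TT^{\alpha-1}}{\delta u_Tv_T}\,R(T\cdot)*m'.
\end{equation}
For $\rho\in[0,1-\alpha)$, let $w_\rho=\id^\rho*m'$. Near zero, $m'(t)\sim\lambda t^\alpha/\Gamma(1+\alpha)$. The functions $1*m$, $k*m$ and $w_\rho$ are therefore of respective orders $t^{2+\alpha}$, $t^2$ and $t^{1+\alpha+\rho}$. These exponents are distinct, so the three functions are linearly independent.

Under (i) of Assumption \ref{h3}, $T^{\alpha-1}\int_0^{2T}|r|\leq cT^{-\alpha}\leq c\,\W_T$. This also bounds the last term of \eqref{three}. Then \eqref{mean} and linear independence give $|d_T|+|d'_T|\leq c\,\W_T$.

Under (ii), the ratio $R(Ts)/R(T)$ is bounded uniformly in $s\leq1$ and tends to $s^\rho$. By dominated convergence, $R(T\cdot)*m'=R(T)(w_\rho+o(1))$ in $L^1$. All norms on the span of our three functions are equivalent, so \eqref{mean} and \eqref{three} give, for large $T$,
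$$|d_T|+|d'_T|+T^{\alpha-1}|R(T)|\leq c\,\W_T.$$
Moreover, $\int_0^{2T}|r|\leq c|R(2T)|\leq c|R(T)|$.

In both cases, $|u_T-1|+|v_T-\lambda|\leq c(|d_T|+|d'_T|+T^{-\alpha})\leq c\,\W_T$. Every term of \eqref{eps} is thus at most $c\,\W_T$.\qed

\appendix
\section{Technical appendix}

\subsection{Fractional integrals}

The following result is due to Hardy and Littlewood, see Theorem 3.1 in \cite{skm} and its corollaries.

\begin{proposition}\label{hl}
Let $\beta\in(0,1)$ with $\alpha+\beta\neq1$. There is a constant $c$ such that $[j*g]_{(\alpha+\beta)\wedge1}\leq c[g]_\beta$ for every $\beta$-H\"older function $g$ on $[0,2]$ with $g(0)=0$.
\end{proposition}

\subsection{Embeddings of random walks}

We use Skorohod's embedding in the form of Theorem 37.6 in \cite{bil}.

\begin{proposition}\label{sko}
Let $U$ be centered with $\E U^4<\infty$, and let $W$ be a Brownian motion. There is a stopping time $\theta$ for $W$ such that $W_\theta$ has the law of $U$, $\E\theta=\E U^2$ and $\E\theta^2\leq4\E U^4$.
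\end{proposition}

The next statement is Theorem 1 in \cite{kmt}.

\begin{proposition}\label{kmt}
Consider a centered law with variance one, whose Laplace transform is finite near zero. There exist independent variables $(U_i)$ with this law, a Brownian motion $W$ and a constant $C$ such that, for all integers $L\geq1$ and all $x>0$,
$$\Prob\Big(\max_{i\leq L}|U_1+\dots+U_i-W_i|>C\log L+x\Big)\leq Ce^{-x/C}.$$
\end{proposition}

\subsection{Random horizons}

\begin{proposition}\label{loc}
Let $(Y_\ell)_{\ell\geq1}$ be random variables and $\xi$ a random positive integer. Suppose that $\|Y_\ell\|_{L^p}\leq C_p\ell$ and $\|\xi\|_{L^p}\leq C_p$ for all $p,\ell\geq1$. Then each moment of $Y_\xi$ is bounded in terms of the constants $(C_p)$ only.
\end{proposition}

\begin{proof}
By the Cauchy-Schwarz and Markov inequalities,
$$\E|Y_\xi|^p\leq\sum_{\ell\geq1}\|Y_\ell\|_{L^{2p}}^p\,\Prob(\xi\geq\ell)^{1/2}\leq C_{2p}^p\,C_{2p+4}^{p+2}\sum_{\ell\geq1}\ell^{-2}.$$
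\end{proof}

\end{document}
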